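\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\SetAlgorithmName{Procedure}{procedure}{List of procedures}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\absets}{\texttt{ABSE-TS}}
\newcommand{\FB}{\texttt{FindBest}}
\newcommand{\FC}{\texttt{FindCritical}}

\title{A Simpler Algorithm for Computing All the Best Swap Edges\\ of a Tree Spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tree spanner} of a graph $G$ with $n$ vertices, $m$ edges and positive
real weights is a spanning tree $T$ whose quality is measured by its
\emph{stretch factor}, the largest ratio between a distance in $T$ and the same
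distance in $G$. When an edge of $T$ fails, a \emph{best swap edge} is a
replacement that reconnects $T$ with the least stretch factor in the surviving
graph. Bil\`o, Colella, Gual\`a, Leucci and Proietti showed that best swap edges
for all the edges of $T$ can be found in $O(n^2\log^4 n)$ time and
$O(n^2+m\log^2 n)$ space, using top trees and dynamic upper envelopes that are
merged along $T$. We give a short, self-contained proof of the same
deterministic bounds in which every data structure is elementary and static.
The simplification comes from a classical identity for tree metrics: the
distance between a vertex inside a preorder interval and a vertex outside it is
determined by their distances to the two ends of the interval. As a result, one
table of envelopes serves all the failures.
\end{abstract}

\section{Introduction}

A network that routes its traffic on a spanning tree is disconnected by the
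failure of any tree edge. If the failure is temporary, a cheap repair is to
activate one non-tree edge across the resulting cut, called a \emph{swap edge}.
The \emph{all best swap edges} (ABSE) problem asks to choose in advance, for
every tree edge, the swap edge that does best according to the criterion for
which the tree was built.

We consider this problem for \emph{tree spanners}, where the criterion is the
stretch factor, and we call it \absets{} as in~\cite{BCGLP17}. Its difficulty is
that a failing edge may have $\Theta(m)$ swap edges, and the quality of each of
them depends on all the others. Das, Gfeller and Widmayer~\cite{DGW10}
introduced the problem, with stretch measured against the original graph, and
solved it in $O(m^2\log n)$ time. Bil\`o, Colella, Gual\`a, Leucci and Proietti
measured stretch against the surviving graph, as we do. They obtained first
$O(m^2\log\alpha(m,n))$ time~\cite{BCGLP15}, and then $O(n^2\log^4 n)$ time with
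$O(n^2+m\log^2 n)$ space~\cite{BCGLP17}. To our knowledge, the latter is the only
earlier proof of this bound for weighted graphs.

\subsection{Our result}

We give a simpler proof that \absets{} can be solved deterministically in
$O(n^2\log^4 n)$ time and $O(n^2+m\log^2 n)$ space (Theorem~\ref{thm:main}).

From~\cite{BCGLP17} we keep two ideas. The first is a centroid search that leaves
$O(\log n)$ candidate swap edges for each failing edge and each vertex. The
second is to view the stretch suffered by a non-tree edge as a linear function,
so that maxima can be read from upper envelopes.

The main work in~\cite{BCGLP17} lies in evaluating a candidate. There the
non-tree edges are grouped by pairs of subtrees of a centroid decomposition. A
failure may cut through these subtrees, so the groups change from one failure to
the next. They are therefore kept in dictionaries of fully dynamic envelopes,
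which are merged from smaller to larger, analysed by amortization, and searched
by two nested recursions.

We group the non-tree edges by pairs of \emph{preorder intervals} instead. This
rests on two facts.
\begin{itemize}
\item Each side of a failing edge consists of at most two intervals. Hence the
groups can be fixed once, as in a range tree, and a failure merely selects some
of them.
\item An interval need not be connected in the tree, and paths may leave it
through many different vertices. Nevertheless, by Lemma~\ref{lem:ptolemy}, its
two ends suffice to compute all distances to the outside. Hence four envelopes
per group are enough.
\end{itemize}
Nothing has to be updated, and the failures can be processed in any order. The
preorder also lets a range-minimum query replace the top trees
of~\cite{BCGLP17}, and the reduction to binary trees is no longer needed.

\subsection{Related work}

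For \emph{unweighted} graphs, Bil\`o and Papadopoulos solved \absets{} in $O(n^2)$
time and space~\cite{BP18a}, and showed that six edges per failure suffice to
evaluate all its swap edges~\cite{BP18b}. These arguments use the fact that all
the ratios to be compared have the same denominator, which fails for weighted
graphs. Evaluating a swap edge is a farthest-point query in a product of two
trees, with multiplicative weights. Ducoffe~\cite{Duc20} answers such queries,
without multiplicative weights, by centroid decompositions and range trees. For
tree spanners in general see~\cite{CC95}, and for ABSE problems on other
spanning trees see the references in~\cite{BCGLP17}.

The identity in Lemma~\ref{lem:ptolemy} is not new. It combines the four-point
condition for tree metrics~\cite{Bun71} with the Kalmanson
inequalities~\cite{Kal75,KHP11}, and it is the $(\max,+)$ analogue of Ptolemy's
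theorem (compare~\cite{GM21}). Our contribution is its use in this problem. We
prove the identity, as well as the two facts that we take from earlier work on
\absets{} (Proposition~\ref{prop:reduction} and Lemma~\ref{lem:prune}). Beyond
these we need only centroids~\cite{Jor69} and textbook material on search trees
and envelopes of lines~\cite{BCKO08}.

\subsection{Preliminary definitions}

Throughout, $G$ is a simple, undirected, $2$-edge-connected graph with $n$
vertices, $m$ edges and weights $w\colon E(G)\to\mathbb{R}_{>0}$, and $T$ is a
spanning tree of $G$. Arithmetic operations and comparisons take constant time.
We write $d_H$ for the distance in a graph $H$, and $d$ for $d_T$. The
\emph{stretch factor} of a spanning tree $T'$ of $H$ is
$\sigma_H(T')=\max_{x\ne y}d_{T'}(x,y)/d_H(x,y)$.

Root $T$ anywhere and identify the vertices with their preorder numbers
$1,\dots,n$. For $e\in E(T)$, let $D_e$ be the set of vertices below $e$ and let
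$U_e$ be its complement. Each $D_e$ is an interval of integers, and any two of
these sets are nested or disjoint.

Let $A$ be the set of non-tree edges, each taken in both orientations. The set
of \emph{swap edges} for $e$ is $S(e)=A\cap(U_e\times D_e)$, which is nonempty by
$2$-edge-connectivity. For $v\in U_e$, let $S(e,v)$ consist of those of the form
$(v,u)$. Replacing $e$ with $f\in S(e)$ in $T$ gives a spanning tree $T_{e/f}$ of
$G-e$.

\begin{definition}[Best Swap Edge]
A \emph{best swap edge} (BSE) for $e$ is an edge $f\in S(e)$ for which
$\sigma_{G-e}(T_{e/f})$ is smallest. The \absets{} problem asks for a BSE for
every $e\in E(T)$.
\end{definition}

\section{High-level description of the algorithm}

We first express the quality of a swap edge through distances in $T$ alone.

\begin{definition}[Critical Edge]
For $f=(v,u)$ and $g=(x,y)$ in $S(e)$, let
\[
\phi(f,g)=\frac{d(x,v)+w(f)+d(u,y)}{w(g)},
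\qquad
\varphi_e(f)=\max_{g\in S(e)}\phi(f,g).
\]
An edge $g$ attaining this maximum is \emph{critical} for $f$.
\end{definition}

\begin{proposition}[see \cite{BCGLP15}]\label{prop:reduction}
An edge of $S(e)$ that minimizes $\varphi_e$ is a BSE for $e$.
\end{proposition}

\begin{proof}
Let $f\in S(e)$, $H=G-e$ and $T'=T_{e/f}$. Let $\rho$ be the maximum of
$d_{T'}(x,y)/w(x,y)$ over the edges $(x,y)$ of $H$. Since $d_H(x,y)\le w(x,y)$ for
each such edge, $\sigma_H(T')\ge\rho$. Summing $d_{T'}(x,y)\le\rho\,w(x,y)$ along
a shortest path of $H$ gives $\sigma_H(T')\le\rho$. An edge $g\in S(e)$ has ratio
$\phi(f,g)$. Any other edge of $H$ lies within one side of $e$, so its ratio does
not depend on $f$. Thus $\sigma_H(T')=\max\{\kappa_e,\varphi_e(f)\}$ for some
$\kappa_e$ independent of $f$.
\end{proof}

The algorithm starts by tabulating $d$, with one traversal of $T$ from each
vertex, and by building the static tables described in the next section. Then,
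for every $e\in E(T)$ and every $v\in U_e$, it calls Procedure $\FB(e,v)$, which
minimizes $\varphi_e$ over $S(e,v)$. For each $e$ it outputs the edge of least
value found by these calls, which is a BSE by Proposition~\ref{prop:reduction}.
There are fewer than $n^2$ calls. We will see that each of them evaluates
$O(\log n)$ candidates, and that one evaluation takes $O(\log^3 n)$ time.

\section{Computing a best swap edge incident to $v$}

A \emph{centroid} of a tree is a vertex whose removal leaves components with at
most half of the vertices each. One always exists and can be found in linear
time. Remove a centroid from $T$ and recurse on the components, and call
\emph{pieces} the subtrees that arise, including $T$. This takes $O(n\log n)$
time. Each vertex lies in $O(\log n)$ pieces, and each vertex $c$ is the chosen
centroid of exactly one piece, denoted by $\Lambda_c$.

For vertices $c$ and $y$, let $\Lambda_{c\to y}$ be the set of vertices of
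$\Lambda_c$ whose path to $y$ in $T$ avoids $c$. If $y\neq c$ and the path from
$c$ to $y$ starts with an edge of $\Lambda_c$, this set is the component of
$\Lambda_c-c$ entered by that edge. Otherwise it is empty. So $\Lambda_{c\to y}$
is either empty or a piece of at most half the size of $\Lambda_c$. One traversal
of $T$ from each $c$ tabulates pointers to all these pieces, in $O(n^2)$ total
time.

Fix $e$ and $v\in U_e$, and let $S(e,v,\Lambda)=\{(v,u)\in S(e):u\in\Lambda\}$.
The next lemma is a form of the pruning rule of~\cite{BCGLP17}.

\begin{lemma}\label{lem:prune}
Let $f=(v,u)$ minimize $w(f)+d(u,c)$ over $S(e,v,\Lambda_c)$, and let $g=(x,y)$ be
critical for $f$. Then $\varphi_e(f')\ge\varphi_e(f)$ for every
$f'=(v,u')\in S(e,v,\Lambda_c)$ with $u'\notin\Lambda_{c\to y}$.
\end{lemma}

\begin{proof}
The path from $u'$ to $y$ contains $c$, so
\[
w(f')+d(u',y)=w(f')+d(u',c)+d(c,y)\ge w(f)+d(u,c)+d(c,y)\ge w(f)+d(u,y).
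\]
Hence $\varphi_e(f')\ge\phi(f',g)\ge\phi(f,g)=\varphi_e(f)$.
\end{proof}

Procedure \FB{} applies this rule until no candidate is left. It relies on a
subroutine $\FC(e,f)$, described later, that returns a critical edge for $f$.

\begin{algorithm}[ht]
\caption{$\FB(e,v)$}
$\Lambda\gets T$;\quad $(f^*,\varphi^*)\gets(\bot,+\infty)$\;
\While{$S(e,v,\Lambda)\ne\emptyset$}{
  $c\gets$ the centroid of $\Lambda$\;
  $f\gets$ an edge $(v,u)\in S(e,v,\Lambda)$ minimizing $w(v,u)+d(u,c)$\;
  $g=(x,y)\gets\FC(e,f)$\;
  \lIf{$\phi(f,g)<\varphi^*$}{$(f^*,\varphi^*)\gets(f,\phi(f,g))$}
  $\Lambda\gets\Lambda_{c\to y}$\;
}
\Return $(f^*,\varphi^*)$\;
\end{algorithm}

\begin{lemma}\label{lem:best}
$\FB(e,v)$ returns an edge of $S(e,v)$ minimizing $\varphi_e$ together with its
value, or $(\bot,+\infty)$ if $S(e,v)=\emptyset$. After a preprocessing in
$O(n^2+m\log^2 n)$ time and space, it runs in $O((\Gamma+\log n)\log n)$ time,
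where $\Gamma$ bounds the time of \FC.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prune}, the loop maintains the invariant that every edge of
$S(e,v)\setminus S(e,v,\Lambda)$ has value at least $\varphi^*$. On exit this
covers all of $S(e,v)$, which proves correctness. The size of $\Lambda$ at least
halves in each iteration, so there are $O(\log n)$ iterations.

It remains to select $f$. For each pair $(v,c)$, store the edges $(v,u)\in A$ with
$u\in\Lambda_c$ in a balanced search tree keyed by $u$. Each node records an edge
of its subtree that minimizes $w(v,u)+d(u,c)$. The edges of $S(e,v,\Lambda_c)$ are
exactly those whose key lies in the interval $D_e$. So one range-minimum query
finds $f$, or reports that the set is empty, in $O(\log n)$ time. Each edge of $A$
is stored in $O(\log n)$ search trees, which gives the preprocessing bound.
\end{proof}

\subsection{Computing a critical edge for $f$}

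The following identity is what allows us to work with intervals.

\begin{lemma}\label{lem:ptolemy}
Let $a\le x\le b$, and let $v$ be a vertex with $v\le a$ or $v\ge b$. Then
\[
d(x,v)+d(a,b)=\max\{\,d(x,a)+d(v,b),\ d(x,b)+d(v,a)\,\}.
\]
\end{lemma}

\begin{proof}
Call the three sums $P$, $Q$ and $R$, from left to right. They correspond to the
three ways of pairing the points $a,x,b,v$, which we regard as four points even
if some coincide. A tree edge $e$ contributes equally to the three sums unless
$D_e$ contains exactly two of the points. In that case $e$ splits the points
according to one of the pairings, and it contributes $0$ to that sum and $2w(e)$
to the other two.

No edge induces the split $xv\,|\,ab$, because an interval containing $a$ and $b$
contains $x$, and an interval containing $x$ and $v$ contains $a$ or $b$.
Therefore $P=Q+2W_1=R+2W_2$, where $W_1$ and $W_2$ are the total weights of the
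edges inducing $xa\,|\,vb$ and $xb\,|\,va$, respectively. If edges $e_1$ and $e_2$
induced these two splits, then $D_{e_1}$ and $D_{e_2}$ would be neither nested nor
disjoint. So one of $W_1,W_2$ is zero, and $P=\max\{Q,R\}$.
\end{proof}

Halve the interval $[1,n]$ recursively down to single vertices, and call
\emph{blocks} the intervals obtained, including $[1,n]$. There are fewer than $2n$
blocks, and each vertex lies in $O(\log n)$ of them. Any interval can be
partitioned into $O(\log n)$ blocks in $O(\log n)$ time. The \emph{ends} of a block
are its smallest and largest vertices. If $p$ is one end, $\bar p$ denotes the
other, with $\bar p=p$ for a single vertex. A block is \emph{clear of} $v$ if $v$
is not strictly between its ends.

Let $I$ and $J$ be blocks, $p$ an end of $I$, and $q$ an end of $J$. With an edge
$g=(x,y)$ of $A(I,J):=A\cap(I\times J)$ we associate a line, and with an edge
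$f=(v,u)$ a number:
\begin{align*}
L^{p,q}_g(t)&=\frac{t+d(x,p)+d(y,q)}{w(g)},\\
t^{p,q}_f&=w(f)+d(v,\bar p)-d(p,\bar p)+d(u,\bar q)-d(q,\bar q).
\end{align*}
The line depends neither on $f$ nor on the failing edge, and the number does not
depend on $g$.

\begin{lemma}\label{lem:lines}
Let $f=(v,u)\in S(e)$. Let $I\subseteq U_e$ be a block clear of $v$, and let
$J\subseteq D_e$ be a block clear of $u$. Then, for every $g\in A(I,J)$,
\[
\phi(f,g)=\max_{p,q}\,L^{p,q}_g\bigl(t^{p,q}_f\bigr),
\]
where $p$ ranges over the ends of $I$ and $q$ over the ends of $J$.
\end{lemma}

\begin{proof}
Let $g=(x,y)$. Lemma~\ref{lem:ptolemy}, applied to $I$ and to $J$, gives
\begin{align*}
d(x,v)&=\max_p\,\{d(x,p)+d(v,\bar p)-d(p,\bar p)\},\\
d(y,u)&=\max_q\,\{d(y,q)+d(u,\bar q)-d(q,\bar q)\}.
\end{align*}
Add these two equations, add $w(f)$, and divide by $w(g)>0$.
\end{proof}

\subsection{Procedure FindCritical}

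During preprocessing, for every pair of blocks with $A(I,J)\ne\emptyset$ and each
of the at most four choices of ends $p,q$, we compute the upper envelope of the
lines
\[
\bigl\{L^{p,q}_g : g\in A(I,J)\bigr\}.
\]
The envelope of $k$ lines is built in $O(k\log k)$ time, by sorting them by slope
and scanning them with a stack, and it is stored in a sorted array of size
$O(k)$. A binary search in this array finds a highest line at any given $t$. We
reach the envelopes through a table indexed by $(I,J)$.

\begin{algorithm}[ht]
\caption{$\FC(e,f)$, where $f=(v,u)\in S(e)$}
partition $U_e$ into a family $\mathcal I$ of $O(\log n)$ blocks clear of $v$\;
partition $D_e$ into a family $\mathcal J$ of $O(\log n)$ blocks clear of $u$\;
\ForEach{$I\in\mathcal I$ and $J\in\mathcal J$ with $A(I,J)\ne\emptyset$, and all ends $p$ of $I$ and $q$ of $J$}{
  search the envelope for an edge $g\in A(I,J)$ maximizing $L^{p,q}_g(t^{p,q}_f)$\;
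}
\Return the edge that gave the largest value\;
\end{algorithm}

\begin{lemma}\label{lem:critical}
After a preprocessing in $O(n^2+m\log^3 n)$ time and $O(n^2+m\log^2 n)$ space,
$\FC(e,f)$ returns a critical edge for $f$ in $O(\log^3 n)$ time.
\end{lemma}

\begin{proof}
Each edge of $A$ belongs to $O(\log^2 n)$ sets $A(I,J)$. The envelopes are thus
built from $O(m\log^2 n)$ lines in total, and the table has $O(n^2)$ entries. This
gives the preprocessing bounds.

The set $U_e$ consists of at most two intervals, and $D_e$ is one interval. Cut
the interval containing $v$ just after $v$, and cut $D_e$ just after $u$.
Partitioning the resulting intervals into blocks gives $\mathcal I$ and
$\mathcal J$. The procedure then performs $O(\log^2 n)$ binary searches, each in
$O(\log n)$ time.

The sets $A(I,J)$ with $I\in\mathcal I$ and $J\in\mathcal J$ partition $S(e)$. By
Lemma~\ref{lem:lines}, the largest value found is therefore
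$\max_{g\in S(e)}\phi(f,g)=\varphi_e(f)$. By the same lemma, the edge $g$ that gave
this value has $\phi(f,g)\ge\varphi_e(f)$, so it is critical.
\end{proof}

We can now put the bounds together.

\begin{theorem}\label{thm:main}
A deterministic algorithm solves \absets{} on graphs with positive real weights in
$O(n^2\log^4 n)$ time and $O(n^2+m\log^2 n)$ space.
\end{theorem}

\begin{proof}
The algorithm is correct by Proposition~\ref{prop:reduction} and
Lemmas~\ref{lem:best} and~\ref{lem:critical}. By the same two lemmas, the
preprocessing takes $O(n^2+m\log^3 n)$ time and $O(n^2+m\log^2 n)$ space, and each
of the fewer than $n^2$ calls to \FB{} takes $O(\log^4 n)$ time. The calls only
read the tables, and they need $O(n)$ further space including the output. Since
$m\le n^2$, the bounds follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCKO08}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
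\emph{Computational Geometry: Algorithms and Applications}.
Springer, 3rd edition, 2008.

\bibitem{BCGLP15}
D.~Bil\`o, F.~Colella, L.~Gual\`a, S.~Leucci, and G.~Proietti.
A faster computation of all the best swap edges of a tree spanner.
In \emph{SIROCCO 2015}, LNCS 9439, pages 239--253, 2015.

\bibitem{BCGLP17}
D.~Bil\`o, F.~Colella, L.~Gual\`a, S.~Leucci, and G.~Proietti.
An improved algorithm for computing all the best swap edges of a tree spanner.
In \emph{ISAAC 2017}, LIPIcs 92, pages 14:1--14:13, 2017. arXiv:1710.01516.

\bibitem{BP18a}
D.~Bil\`o and K.~Papadopoulos.
A novel algorithm for the all-best-swap-edge problem on tree spanners.
arXiv:1807.01260, 2018.

\bibitem{BP18b}
D.~Bil\`o and K.~Papadopoulos.
An interesting structural property related to the problem of computing all the
best swap edges of a tree spanner in unweighted graphs.
arXiv:1807.03331, 2018.

\bibitem{Bun71}
P.~Buneman.
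The recovery of trees from measures of dissimilarity.
In \emph{Mathematics in the Archaeological and Historical Sciences},
pages 387--395. Edinburgh University Press, 1971.

\bibitem{CC95}
L.~Cai and D.~G. Corneil.
Tree spanners.
\emph{SIAM Journal on Discrete Mathematics}, 8(3):359--387, 1995.

\bibitem{DGW10}
S.~Das, B.~Gfeller, and P.~Widmayer.
Computing all best swaps for minimum-stretch tree spanners.
\emph{Journal of Graph Algorithms and Applications}, 14(2):287--306, 2010.

\bibitem{Duc20}
G.~Ducoffe.
Isometric embeddings in trees and their use in the diameter problem.
arXiv:2010.15803, 2020.

\bibitem{GM21}
M.~G\'omez and F.~M\'emoli.
The four point condition: an elementary tropicalization of Ptolemy's inequality.
arXiv:2111.10328, 2021.

\bibitem{Jor69}
C.~Jordan.
Sur les assemblages de lignes.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 70:185--190, 1869.

\bibitem{Kal75}
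K.~Kalmanson.
Edgeconvex circuits and the traveling salesman problem.
\emph{Canadian Journal of Mathematics}, 27(5):1000--1010, 1975.

\bibitem{KHP11}
A.~Kleinman, M.~Harel, and L.~Pachter.
Affine and projective tree metric theorems.
arXiv:1103.2384, 2011.

\end{thebibliography}

\end{document}
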